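# Topological Lines and the Classification of Quantum Impurity Fixed Points of Low Entropy, with any Number of Bulk Fermion Species

Claude

*Autonomous unpublished manuscript*

## Abstract

The two channel Kondo, two impurity Kondo and four flavor Callan–Rubakov fixed points are known to be related by linear transformations of the fermions. We show that this is forced by their common ground state degeneracy $g=\sqrt2$, and we extend the statement to a classification. The number of free bulk fermions is arbitrary and no symmetry is assumed. Up to linear transformations and spectator fermions, there are exactly eight non Fermi liquid fixed points with $g<2\cos(\pi/7)\approx1.80$. One has $g=\sqrt2$, two have $g$ equal to the golden ratio, and five have $g=\sqrt3$. Each is determined by $g$ and by the number of species that scatter inelastically. For every $g<2$ this number is bounded in terms of $g$. We also show that, for every $k$, the $k$ channel Kondo fixed point is determined by its value of $g$ and its one particle S matrix.

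## Introduction

Very different impurity problems sometimes share a low temperature fixed point. Maldacena and Ludwig [1] showed this for the two channel Kondo model [2], the two impurity Kondo model [3] and the four flavor Callan–Rubakov effect [4]. Using $SO(8)$ triality, they found that in all three an incoming fermion leaves as a spinor, which restores unitarity, and that the correlation functions are linearly related. Their method is tied to eight Majorana fermions, and it compares boundary conditions that are already known.

The unitarity puzzle has since been understood more generally. A conformal boundary unfolds into a topological line, and the missing probability goes into twisted sectors [5,6]. Boundary conditions with a maximal abelian symmetry were constructed in [7] and identified with duality defects in [8,9]. For two Dirac fermions, Ref. [8] lists all defects obtained by gauging a group. Ohmori, Watanabe, Wei and Zheng [10] treat nonabelian symmetries and compute the scattering probabilities. These constructions start from a symmetry to be preserved or gauged. They leave open which fixed points exist when nothing is imposed.

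We study this question for $g<2$. A decoupled two level impurity has $g=2$, and $g$ decreases under renormalization [2,11], so this is the range into which such an impurity flows.

Let $S$ be the matrix of one particle amplitudes between Majorana species. A *spectator* is a species that is reflected elastically with probability one. The other species are *active*, and $N$ is their number. A fixed point is a non Fermi liquid if $N>0$. Two fixed points are *equivalent* if they differ by spectators and by independent orthogonal rotations of the incoming and outgoing fermions.

The argument behind Jones's index theorem [12] shows that, for $g<2$, there is an integer $k\ge1$ such that $g$ and the singular values of $S$ take the values

$$
g=2\cos\frac{\pi}{k+2},\qquad s_j=\frac{\cos\frac{(2j+1)\pi}{k+2}}{\cos\frac{\pi}{k+2}},\qquad j=0,\tfrac12,1,\dots,\quad j\le\frac k4 . \tag{0.1}
$$

Our results are the following.

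**1.** For $g<2\cos(\pi/7)$ there are exactly eight inequivalent non Fermi liquid fixed points. They are listed below, with $\varphi=(1+\sqrt5)/2$ and multiplicities in parentheses.

| $g$ | $N$ | singular values of $S$ | a Kondo realization |
|---|---|---|---|
| $\sqrt2$ | 8 | $0$ (8) | $su(2)$, two channels |
| $\varphi$ | 7 | $\varphi^{-2}$ (7) | $su(2)$, one channel and one triplet |
| $\varphi$ | 12 | $\varphi^{-2}$ (12) | $su(2)$, three channels |
| $\sqrt3$ | 6 | $0$ (6) | $su(2)$, two triplets |
| $\sqrt3$ | 11 | $1/\sqrt3$ (8), $0$ (3) | $su(2)$, two channels and one triplet |
| $\sqrt3$ | 12 | $0$ (12) | $su(4)$, two real $\mathbf 6$'s |
| $\sqrt3$ | 14 | $1/\sqrt3$ (8), $0$ (6) | $su(4)$, a complex $\mathbf 4$ and a real $\mathbf 6$ |
| $\sqrt3$ | 16 | $1/\sqrt3$ (16) | $su(2)$, four channels |

A channel is a complex doublet, made of four Majorana fermions. A triplet is made of three.

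**2.** Let $k\geq3$, and let $n$ be the number of singular values equal to $s_{1/2}$, the largest value below one. If $n=N$, or if $n>2k$, the fixed point is equivalent to that of a spin $1/2$ impurity coupled to $su(2)$ currents of level $k$. In particular $n\le4k$, with equality only for the $k$ channel Kondo fixed point.

**3.** For each $k$ there is an upper bound on $N$, however many species are present in the bulk.

The individual entries of the table follow from the familiar fusion construction [2]. What is new is that the list is complete. Our main tool is to glue an unknown fixed point to the $k$ channel Kondo model, which turns its fermions into currents of a Lie algebra. Gluing has been used before to classify chiral algebras and their generalized symmetries, notably by Rayhaun and by Möller and Rayhaun [13].

Section I reviews the properties of topological lines that we take as input. Section II derives (0.1) and a criterion for equivalence. Section III describes the gluing and derives result 2. Section IV obtains the table, and section V uses four point functions to derive result 3. Appendix A treats the exceptional Lie algebras, and appendix B checks that the eight fixed points exist.

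## I. Review of fixed points and topological lines

We consider equal numbers of incoming and outgoing free Majorana fermions, $\psi^a$ and $\chi^a$, on a half line. A fixed point is a unitary conformal boundary condition with discrete spectrum and finite $g$. Unfolding gives a chiral theory $F$ with a line defect $D$. The stress tensor is continuous across $D$, so the line is topological [5,10].

Two conventions take care of fermion signs. First, we identify lines only when they are related by a bosonic junction. There is then a line $\Pi\neq1$, the world line of an inert fermion, which has $\Pi^2=1$ and acts trivially on local (Neveu–Schwarz) operators. Second, we allow a Kitaev chain to be stacked on either side of $D$. Every boundary condition $\chi=O\psi$ with $O$ orthogonal then has $g=1$.

We use the following standard properties of topological lines in a unitary conformal field theory.

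**(a) Fusion** [14]. Lines can be fused, conjugated and decomposed into simple lines, and they form a unitary category. Quantum dimensions are additive, multiplicative and at least one. The dimension of $D$ is $g$, so $D$ is simple if $g<2$.

The operators at the end of a line $Y$ form a space $\mathcal H_Y$ with weights $h\ge0$. Those with $h=0$ are the topological junctions. A loop of $Y$ defines an operator $\hat Y$ on local fields that commutes with $L_0$. These operators represent the fusion rules, with $\hat{\bar Y}=\hat Y^\dagger$. A modular transformation relates ${\rm Tr}\,\hat Yq^{L_0}$ to the trace over $\mathcal H_Y$. The invertible lines are the orthogonal rotations, each in two versions that differ by $\Pi$.

**(b) Gauging** [15]. The line $\bar DD$ is an algebra, and gauging it turns the incoming theory into the outgoing one. Two lines with isomorphic algebras $\bar DD$ differ by an invertible line on the outgoing side. Gauging can be undone by gauging the dual symmetry.

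**(c) Invariant operators** [10,13,16]. Let $\mathcal C$ be a fusion category of lines. The local operators that commute with $\mathcal C$ form a unitary rational chiral algebra $\mathcal B$. Its irreducible Neveu–Schwarz modules $M_\mu$ are labeled by the simple objects of the Drinfeld center $Z(\mathcal C)$, and they have its braiding up to fermion signs. If $\Pi\in\mathcal C$, one keeps the objects that braid trivially with $\Pi$. For $Y\in\mathcal C$,

$$
\mathcal H_Y=\bigoplus_\mu{\rm Hom}(\mu,Y)\otimes M_\mu . \tag{1.1}
$$

Only the vacuum module contains a state of weight zero.

**(d) Gluing** [17]. Suppose that the module categories of two unitary rational chiral algebras are related by an equivalence that reverses the braiding. Pair each module with the dual of its image and sum over modules. The result is a unitary chiral algebra.

The boundary operators form the space $\mathcal H_{\bar DD}$, which contains both $\psi^a$ and $\chi^a$. Their overlap $S_{ba}=\langle\chi^b|\psi^a\rangle$ is the matrix of $\hat D/g$ at weight $1/2$. Write $\bar DD=1+X$, and choose bases in which $S$ is diagonal with entries $\sigma_a\ge0$. Then

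$$
\chi^a=\sigma_a\psi^a+\sqrt{1-\sigma_a^2}\;\eta^a,\qquad \eta^a\in\mathcal H_X . \tag{1.2}
$$

This is the general form of the solution of the unitarity puzzle. In [1] all $\sigma_a$ vanish and the $\eta^a$ are the spinors.

If $\sigma_a=1$, then $\chi^a=\psi^a$ on the boundary. This species is an ordinary free fermion in every sector, so it splits off as a tensor factor [18] without changing $g$. From now on the spectators are removed, and $F$ has $N$ species.

Finally we recall the Kondo fixed points. Put the fermions in a real representation of $su(2)$, with the component $\psi^a$ in a multiplet of spin $j_a$. The currents have level

$$
k=\tfrac13\sum_a j_a(j_a+1). \tag{1.3}
$$

A channel contributes 1 and a triplet contributes 2. The fixed point of a spin $1/2$ impurity is the spin $1/2$ Verlinde line of these currents [2,19]. It acts on the affine module $L_j$ by the number $2\cos\frac{(2j+1)\pi}{k+2}$, and its $X$ is the spin 1 line. We call it an *$su(2)_k$ Kondo fixed point*, whatever the representation.

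## II. Description of the fixed points with $g<2$

### A. Quantization of $g$ and of the amplitudes

Form the bipartite graph $\Gamma$ whose vertices are the simple summands of $1,\ D,\ \bar DD,\ D\bar DD,\dots$, with edges given by multiplication by $D$ or $\bar D$. The quantum dimensions form a positive eigenvector of its adjacency matrix, with eigenvalue $g$. For $g<2$ this forces $\Gamma$ to be a Dynkin diagram of type $A$, $D$ or $E$ [12]. Call its Coxeter number $\kappa=k+2$. The eigenvalues of the adjacency matrix are $2\cos(\pi e/\kappa)$, where $e$ runs over the exponents, and the largest is $g$.

The even vertices form a fusion category $\mathcal C$. Multiplication by $\bar DD$ acts on them as the square of the adjacency matrix. In the fusion algebra we therefore have

$$
\prod_e\Big(\bar DD-4\cos^2\frac{\pi e}{\kappa}\Big)=0 . \tag{2.1}
$$

The same equation holds for $\hat D^\dagger\hat D$. Setting $e=2j+1\le\kappa/2$ gives (0.1).

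We say that a local operator has *type $j$* if $\hat D^\dagger\hat D=g^2s_j^2$ on it, or equivalently

$$
\hat X=1+2\cos\frac{2\pi(2j+1)}{\kappa}. \tag{2.2}
$$

The operators of type 0 form $\mathcal B$, and $n$ is the number of fermions of type $1/2$.

Suppose that $n>0$. Then 2 is an exponent, which happens only for $\Gamma=A_{k+1}$. The vertex 1 is an end of this graph because $D$ is simple. Hence $\mathcal C$ is the even part of the Temperley–Lieb category [12], which is the integer spin part of $su(2)_k$. Its simple lines are $X_0=1,\ X_1=X,\ X_2,\dots$.

The only nontrivial invertible one is $X_{k/2}$, for even $k$. By the fusion rules and (2.2), it acts on type $j$ as $(-1)^{2j}$. It acts nontrivially when $n>0$, so in that case $\Pi\notin\mathcal C$.

### B. A criterion for equivalence

Let $\Gamma=A_{k+1}$ with $k\ge3$. *The line $X$ determines $D$ up to an outgoing rotation.*

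By (b), it is enough to show that $1+X$ has only one algebra structure with a nondegenerate pairing. The products $X\otimes X\to1$ and $X\otimes X\to X$ are unique up to constants $\alpha\ne0$ and $\beta$. Associativity on $X\otimes X\otimes X\to X$ reads

$$
\alpha(A_1-A_2)+\beta^2(B_1-B_2)=0 ,
$$

where $A_{1,2}$ and $B_{1,2}$ are the two bracketings of each kind of product. We have $A_1\neq A_2$ because $X$ is not invertible, so this equation fixes $\beta^2/\alpha$. The remaining freedom, $(\alpha,\beta)\to(\lambda^2\alpha,\lambda\beta)$, is a rescaling of $X$.

Now assume also that $n>0$. *If an $su(2)_k$ Kondo line $D'$ of the same theory $F$ has $\hat X'=\hat X$, then $D$ and $D'$ are equivalent.*

Indeed, ${\rm Tr}\,\hat X^\dagger\hat X'q^{L_0}={\rm Tr}\,\hat X^\dagger\hat Xq^{L_0}$. After a modular transformation this says that $\mathcal H_{\bar XX'}$ contains a state of weight zero. Since $X$ is simple and has the same dimension as $X'$, either $X'=X$ or $X'=\Pi X$. The spin 1 line satisfies $X'\subset X'^2$ for $k\ge3$. On the other hand $(\Pi X)^2=X^2$ does not contain $\Pi X$, because $\Pi\notin\mathcal C$. So $X'=X$, and the previous statement applies.

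## III. Gluing to the $k$ channel Kondo model

In this section $k\ge3$ and $n>0$.

### A. The glued theory and its currents

The center of $\mathcal C$ is obtained from $su(2)_k\times\overline{su(2)}_k$ [16]. Its objects are pairs of spins $(j,j')$ with $j+j'$ an integer, subject to the identification $(j,j')\sim(\frac k2-j,\frac k2-j')$. For even $k$ the pair $(\frac k4,\frac k4)$ splits into two objects.

Let $M_{jj'}$ be the corresponding module of $\mathcal B$, taking the sum of both modules in the split case. Its weights are $h_j-h_{j'}$ modulo $1/2$, where $h_j=j(j+1)/\kappa$. The local operators of type $j$ lie in $M_{jj}$, and for $j<k/4$ they are all of it.

We now introduce a separate set of $4k$ fermions, those of the $k$ channel Kondo model. They carry the current algebra $su(2)_k\times sp(2k)_1$. Their Neveu–Schwarz and Ramond sectors decompose as [20]

$$
{\rm NS}=\bigoplus_{j=0}^{k/2}K_j\otimes L_j,\qquad {\rm R}=\bigoplus_{j=0}^{k/2}K_j\otimes L_{k/2-j}. \tag{3.1}
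$$

Here $K_j$ is the $sp(2k)_1$ module built on the traceless antisymmetric tensor $\Lambda^{2j}$. Its lowest weight is $j-h_j$.

This model has the same category $\mathcal C$. The modules of its invariant algebra are $K_j\otimes L_{j'}\oplus K_{k/2-j}\otimes L_{k/2-j'}$, with weights $h_{j'}-h_j$ modulo $1/2$. Exchanging the two spins reverses the braiding of $Z(\mathcal C)$. Property (d) therefore gives a unitary chiral algebra

$$
\mathcal V=\bigoplus_{j+j'\in\mathbb Z}M_{jj'}\otimes K_j\otimes L_{j'},\qquad c(\mathcal V)=2k+\frac N2 . \tag{3.2}
$$

The commutant of $su(2)_k\times sp(2k)_1$ in $\mathcal V$ is $M_{00}=\mathcal B$.

The weight one fields of $\mathcal V$ form a compact Lie algebra. Apart from the currents of $sp(2k)\oplus su(2)$ themselves, they are affine primaries. Those in the representation $(\Lambda^{2j},\text{spin }j')$ come from states of weight $1-j+h_j-h_{j'}$ in $M_{jj'}$. This gives three rules.

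1. $\Lambda^{2j}$ occurs only with spins $j'$ such that $j+j'$ is an integer.
2. $(\mathbf{2k},\text{spin }\frac12)$ occurs exactly $n$ times, once for each fermion of type $1/2$.
3. $(\Lambda^2,\text{spin }1)$ does not occur. It would require a state of weight zero in $M_{11}$, which does not contain the vacuum when $k\ge3$.

Levels and embedding indices are positive integers, and $sp(2k)$ has level one. It therefore lies in a single simple ideal $\mathfrak s$, which has level one, and the embedding has index one. Every current charged under $sp(2k)$ belongs to $\mathfrak s$.

Let $k'$ be the index of the projection of $su(2)$ to $\mathfrak s$. Rule 2 gives $k'\ge1$. The rest of $su(2)$ has level $k-k'\ge0$ and commutes with $\mathfrak s$. The central charge of a unitary coset is not negative [21], so

$$
c(\mathfrak s)+c_{k-k'}\le2k+\frac N2,\qquad c_l\equiv\frac{3l}{l+2}. \tag{3.3}
$$

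The only nontrivial representation of $sp(2k)$ with index at most two is $\mathbf{2k}$, of index one. If $\mathfrak s$ is classical, it is therefore $so(4k+m)$, $su(2k+m)$ or $sp(2k+2m)$ for some $m$, with the standard embedding. We treat these in turn, and leave the exceptional algebras to appendix A.

### B. The orthogonal case

Here $sp(2k)\subset so(4k)\subset\mathfrak s$. The commutant of $sp(2k)$ in $so(4k)$ is an algebra $su(2)'$ of level $k$, and its commutant in $\mathfrak s$ is $su(2)'\oplus so(m)$.

The adjoint of $so(4k)$ contains $\Lambda^2$ as a triplet of $su(2)'$. If our $su(2)$ had a nonzero projection to $su(2)'$, this would violate rule 3. Hence $su(2)'$ commutes with both $su(2)$ and $sp(2k)$, and its currents lie in $\mathcal B\subset F$. *The unknown fixed point therefore conserves an $su(2)$ current of level $k$.*

It remains to show that $D$ is the Kondo line of this current. The space $\mathcal V$ is a sum of integrable $so(4k)_1$ modules. By (3.1), applied now to $sp(2k)\times su(2)'$, the module $K_j$ is accompanied only by $su(2)'$ spins $j$ and $\frac k2-j$. By (3.2), the same is true of the operators of type $j$ in $F$.

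On both of these spins the spin 1 Verlinde line of $su(2)'$ has the eigenvalue (2.2). So $\hat X'=\hat X$, and section II B shows that $D$ is an $su(2)_k$ Kondo fixed point.

### C. The unitary and symplectic cases

For $\mathfrak s=su(2k+m)$, the $\mathbf{2k}$'s come with the multiplicity space $\mathbb C^m\oplus\overline{\mathbb C}^m$. If $\mathbb C^m$ contains $r$ doublets of $su(2)$, then $n=2r$, $m\ge2r$ and $r\le k'$. In particular $n\le2k$.

If also $n=N$, then (3.3) becomes

$$
m-1+c_{k-k'}\le r .
$$

This forces $r=1$ and $m=2$, hence $k'=1$, and then $c_{k-1}\le0$. That is false.

For $\mathfrak s=sp(2k+2m)$ the multiplicity space is $\mathbb C^{2m}$. It contains $n$ doublets, so $n\le m$ and $n\le k'\le k$. The central charge is $c(\mathfrak s)=2(k+m)-3+6/(k+m+2)$.

If $n=N$, then (3.3) gives

$$
2m-3+c_{k-k'}<\frac n2\le\frac m2 .
$$

This forces $m=n=1$, hence $k'=1$, and then $c_{k-1}<3/2$. That is false for $k\ge3$.

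So neither case is compatible with $n=N$ or with $n>2k$. Appendix A shows that an exceptional $\mathfrak s$ occurs only for $k=3$, where it again gives a Kondo fixed point. This proves the first part of result 2.

For the second part we use (1.3). Each active component contributes at least $1/4$ to the level. An $su(2)_k$ Kondo fixed point therefore has $N\le4k$, with equality only for $k$ channels.

We can also list the Kondo fixed points with $n=N$. Every multiplet must have spin $\frac12$ or $\frac{k-1}2$. A multiplet of the second kind contributes at least $k(k^2-1)/12$ to the level, which exceeds $k$ when $k\ge4$. Thus *$n=N$ holds only for the $k$ channel model and, when $k=3$, for one channel together with one triplet.*

## IV. The fixed points with $g<2\cos(\pi/7)$

By (0.1) we need $k\le4$. For $k=1$ the line $D$ is invertible, and the boundary condition is linear.

### A. $g=\sqrt2$

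Now $X$ has dimension one, so it is an invertible line $\epsilon$ with $\epsilon^2=1$. If $N=0$, then $\epsilon=\Pi$ and the boundary is a decoupled Majorana zero mode.

Otherwise $\epsilon$ reverses the sign of all $N$ active fermions, and $S=0$. By (1.2), $\mathcal H_\epsilon$ contains states of weight $1/2$. Its weights are $N/16$ plus a nonnegative integer, so $N=8$.

The two versions $\epsilon$ and $\Pi\epsilon$ assign opposite fermion parities to the two spinors of $so(8)$. They are exchanged by reflecting one fermion. The algebra structure on $1+\epsilon$ is unique because $H^2(\mathbb Z_2,U(1))=0$. By (b) there is a single fixed point, the one of [1].

### B. $g=\varphi$

For $k=3$ the only types are $0$ and $1/2$, so $n=N$. Section III gives exactly two possibilities: three channels, with $N=12$, and one channel with one triplet, with $N=7$.

### C. $g=\sqrt3$

There are two Dynkin diagrams with Coxeter number six.

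**The graph $D_4$.** Here $\bar DD$ is the sum of three invertible lines. They are the lines that leave $D$ unchanged under fusion, so they form a group $\mathbb Z_3=\{1,a,a^2\}$. The exponents are $1,3,3,5$, so every active fermion has type 1. Thus $S=0$, and $a$ rotates $r=N/2$ complex fermions by $2\pi/3$.

The $2r$ outgoing fermions must be states of weight $1/2$ in the two twisted sectors. After bosonization, such states in $\mathcal H_a$ correspond to vectors in $(\mathbb Z+\frac13)^r$ of length one. Such a vector has $p$ entries $-\frac23$ and $r-p$ entries $\frac13$, with

$$
r+3p=9 .
$$

Each twisted sector has $\binom rp$ of them, so we need $\binom rp\ge r$. This excludes $r=9$ and leaves $r=3$ and $r=6$.

In each case $a$ is unique up to conjugation, since only one of its two versions has order three. The algebra is unique because $H^2(\mathbb Z_3,U(1))=0$. We get at most one fixed point with $N=6$ and one with $N=12$.

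**The graph $A_5$.** Here $\mathcal C={\rm Rep}(S_3)$. The line $X$ is the doublet and $\epsilon=X_2$ is the sign representation. The line $\epsilon$ reverses the $n$ fermions of type $1/2$. It can be gauged, so its twisted weight $n/16$ is a multiple of $1/2$, and $n$ is a multiple of eight. If $n\ge16$, result 2 gives the four channel Kondo fixed point, with $N=16$.

For $n=0$ or $8$, we gauge $\epsilon$ and call the result $\mathcal U$. Gauging this $\mathbb Z_2$ turns ${\rm Rep}(S_3)$ into an ordinary $S_3$ symmetry without anomaly [15]. The symmetry $\tau$ dual to $\epsilon$ is one of its transpositions. The theory $F$ and the line $X$ are recovered from $\mathcal U$ and its $S_3$ by gauging $\tau$.

For $n=8$ the gauging replaces eight fermions by eight spinors, which are again free fermions by triality [1], and $\tau$ reverses the spinors. For $n=0$ we have $\epsilon=\Pi$, and the local fields do not change. In both cases $\mathcal U$ consists of $N$ free fermions, of which $\tau$ reverses $n$.

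An $S_3$ invariant fermion would be a spectator of $D$. The fermions of $\mathcal U$ therefore form $r$ real doublets and $n-r$ sign representations, and $N=n+r$.

We have $r>0$, since otherwise the $\mathbb Z_3$ line would be trivial. This excludes $n=0$. The $\mathbb Z_3$ twisted ground state has weight $r/18$. The absence of an anomaly requires this to be a multiple of $1/6$, so $r$ is a multiple of three. Hence

$$
n=8,\qquad r=3\ \text{or}\ 6,\qquad N=11\ \text{or}\ 14 .
$$

The representation determines the $S_3$ lines up to the replacement $\tau\to\Pi\tau$. This replacement is produced by reflecting one of the $8-r$ fermions in the sign representation. So $X$ is unique up to a rotation for each $r$, and by section II B so is $D$.

We have found at most eight fixed points. Appendix B shows that all of them exist. They are inequivalent because they have different pairs $(g,N)$. This proves result 1.

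### D. Mapping between correlation functions

Consider two models whose fixed points have the same $N>0$ and the same $g<2\cos(\pi/7)$. By result 1 there are orthogonal matrices $O$ and $O'$ such that, for the active fermions,

$$
\langle\psi^{a_1}\cdots\psi^{a_p}\chi^{b_1}\cdots\chi^{b_q}\rangle_{\rm I}
=\langle(O\psi)^{a_1}\cdots(O\psi)^{a_p}(O'\chi)^{b_1}\cdots(O'\chi)^{b_q}\rangle_{\rm II}. \tag{4.1}
$$

For $g=\sqrt2$ this is the mapping of [1], now valid for every non Fermi liquid with that entropy. As another example, the Callan–Rubakov boundaries with three and six flavors gauge a $\mathbb Z_3$ [5]. They are therefore the entries $N=6$ and $N=12$ at $g=\sqrt3$.

For four bulk Dirac species, the setting of [1], only the three entries with $N\le8$ can occur.

## V. Four point functions and the number of active species

We now derive result 3, for any of the graphs $\Gamma$. The idea is that an average over many species makes a four point function nearly trivial, while its monodromy is fixed by $\mathcal C$.

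For given $k$ there are only finitely many possibilities for $\mathcal C$, for the algebra $\bar DD$, and for the position of $\Pi$ in $Z(\mathcal C)$ [22]. Fix one of them.

In the decomposition (1.1) of $\mathcal H_{\bar DD}$, the incoming and the outgoing operators correspond to two subspaces of each ${\rm Hom}(\mu,\bar DD)$. Choose orthonormal bases of these subspaces once and for all. The complexified space of fermions then has a basis whose elements are a chosen basis vector times a weight $1/2$ state of $M_\mu$. We call the basis vector the *class* of the fermion. The number of classes is fixed, so it suffices to bound the number $n_c$ of independent incoming fermions in one class.

Let $\psi$ be a normalized fermion in this class, and let $\chi$ be a normalized outgoing fermion of definite class. Define

$$
f(z)=\frac zg\,\langle\chi|\,\chi(1)\,\hat D\,\psi^\dagger(z)\,|\psi\rangle,\qquad f(0)=1 . \tag{5.1}
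$$

In the channel $z\to1$ we decompose $f$ according to the intermediate sector $\nu$ of $\mathcal B$:

$$
f=\sum_\nu p_\nu f_\nu,\qquad f_\nu(0)=1,\qquad p_\nu\ge0,\qquad\sum_\nu p_\nu=1 . \tag{5.2}
$$

Here $f_\nu$ is a conformal block, normalized by its vacuum term at $z\to0$. The weight $p_\nu$ is the squared norm of the topological junction in the channel $\nu$, times a positive ratio of quantum dimensions. It depends only on the two classes, and it vanishes only if $\nu$ is absent from the operator product of $\chi$ and $\psi^\dagger$.

Continue $f$ once around $z=1$ and take the constant term at $z=0$. This defines a linear functional $\ell$, and

$$
\ell(f)=\sum_\nu p_\nu e^{2\pi ih_\nu}, \tag{5.3}
$$

where $h_\nu$ is the weight of a bosonic state in $M_\nu$. The same kind of limit gives the late time value of out of time order correlators [23]. The number $\ell(f)$ depends only on the classes.

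*We cannot have $\ell(f)=1$ for all $\chi$.* If we did, (5.2) and (5.3) would show that every outgoing fermion is single valued around $\psi^\dagger$. Let $\xi$ be $\psi^\dagger$ minus its projection on the outgoing fermions. For each real outgoing field, $\chi^b(w)|\xi\rangle$ is single valued. It is also regular at $w=0$, because the only possible pole has coefficient $\langle\chi^b|\xi\rangle=0$.

The function $\langle\xi|\chi^b(z)\chi^b(w)|\xi\rangle$ is then meromorphic in $w$, vanishes at infinity, and has a pole only at $w=z$. It must equal $\langle\xi|\xi\rangle/(z-w)$. The stress tensor is the regular part of $\frac12\sum_b\partial\chi^b\chi^b$, so $\langle\xi|L_0|\xi\rangle=0$. Since $\xi$ has weight $1/2$, it vanishes. Then $\psi^\dagger$ is a combination of spectators, and those have been removed.

So we can choose $\chi$ with $\ell(f)\neq1$. Only finitely many values of $\ell(f)$ are possible, so $|\ell(f)-1|\ge\delta$ for some $\delta>0$ that depends only on $k$.

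Next, all these functions lie in a finite dimensional space that does not depend on $N$. The blocks transform in a finite dimensional monodromy representation fixed by $Z(\mathcal C)$. Because all weights are nonnegative, their growth at $0$, $1$ and $\infty$ is bounded by fixed powers. Multiplying by the inverse of a fixed fundamental matrix with the same monodromy turns them into rational functions with poles of bounded order.

Add the constants to this space. The supremum over $\frac14\le z\le\frac12$ is a norm on it, and $\ell$ is bounded in this norm by a constant $C$ that depends only on $k$.

Finally, let $\bar f$ be the average of $f$ over an orthonormal basis $\psi_a$ of the class. By Wick's theorem,

$$
\frac z{n_c}\sum_a\psi_a^\dagger(z)|\psi_a\rangle=|0\rangle+\sum_{l\ge1}z^l|v_l\rangle,\qquad\|v_l\|\le\sqrt{2/n_c}\,, \tag{5.4}
$$

where $v_l$ has weight $l$. The component of $\langle\chi|\chi(1)$ at each weight has norm at most one, and $\hat D/g$ has norm one. Therefore $|\bar f-1|\le\sqrt{2/n_c}$ for $|z|\le\frac12$. Since $\ell(\bar f)=\ell(f)$ and $\ell(1)=1$, we obtain

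$$
\delta\le C\sqrt{2/n_c},\qquad\text{that is,}\qquad n_c\le 2C^2/\delta^2 . \tag{5.5}
$$

Summing over the classes proves result 3.

## VI. Conclusions

The coincidence of three fixed points found in [1] is the first case of a general rigidity. Below $g=2\cos(\pi/7)$, the entropy and the number of active species determine all fermion correlation functions up to linear transformations, and only eight non Fermi liquids exist. Their current algebra symmetries follow from the value of $g$ and need not be assumed. For every $k$, the entropy and the one particle S matrix single out the $k$ channel Kondo fixed point.

We have not classified all fixed points with $2\cos(\pi/7)\le g<2$. In that range we have only (0.1) and results 2 and 3, and we have not made the bound on $N$ explicit. Some hypothesis on $n$ is needed in result 2: the entry with $N=14$ has $n=2k$ and is not an $su(2)_4$ Kondo fixed point. For $g\ge2$ the graph $\Gamma$ can be infinite, and the method does not apply as it stands.

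## Appendix A: The exceptional algebras

We use the classification of simple subalgebras of the exceptional Lie algebras [24]. There is no embedding of $sp(2k)$ for $k\ge5$.

For $k=4$, the representation $\mathbf 8$ occurs in the adjoint for only one embedding. It is $sp(8)\subset so(16)\subset e_8$, with commutant $su(2)$ and

$$
\mathbf{248}=(\mathbf{36},\mathbf1)+(\mathbf1,\mathbf3)+(\mathbf{27},\mathbf3)+(\mathbf{48},\mathbf2)+(\mathbf8,\mathbf4).
$$

The $\mathbf 8$'s never form doublets, so $n=0$, contrary to our assumption.

For $k=3$ we have $n=N$. The index one embeddings of $sp(6)$ whose adjoint contains a $\mathbf 6$ are

$$
sp(6)\oplus su(2)_0\oplus\mathfrak h\ \subset\ f_4\oplus\mathfrak h\ \subset\ \mathfrak s,\qquad
\mathfrak s=f_4+\mathfrak h+(\mathbf{26},E).
$$

There are three of them:

| $\mathfrak s$ | $\mathfrak h$ | $\dim E$ |
|---|---|---|
| $e_6$ | $0$ | 1 |
| $e_7$ | $su(2)$, of index 3 | 3 |
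| $e_8$ | $g_2$, of index 1 | 7 |

In each case the commutant of $sp(6)$ is $su(2)_0\oplus\mathfrak h$, and $su(2)_0$ has index one. Under $sp(6)\oplus su(2)_0$,

$$
\mathbf{52}=(\mathbf{21},\mathbf1)+(\mathbf1,\mathbf3)+(\Lambda^3,\mathbf2),\qquad
\mathbf{26}=(\Lambda^2,\mathbf1)+(\mathbf6,\mathbf2).
$$

The $su(2)$ subalgebras of $g_2$ have indices $1,3,4,28$. Under them the $\mathbf 7$ becomes $2+2+1+1+1$, $3+2+2$, $3+3+1$ and $7$, respectively.

Rule 1 applied to $\Lambda^3$ shows that our $su(2)$ projects onto $su(2)_0$. Applied to $\Lambda^2$, it shows that $E$ contains only integer spins. A nonzero projection to $\mathfrak h$ with this property has index at least three, which would give $k'\ge4>k$.

So the projection to $\mathfrak h$ vanishes, $k'=1$, and $N=n=\dim E$. The inequality (3.3) reads

$$
c(\mathfrak s)+\tfrac32\le6+\tfrac12\dim E .
$$

It fails for $e_6$ and $e_7$, and it is an equality for $e_8$.

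The index one $sp(6)$ in $e_8$ is unique up to conjugation, so it lies in an index one $so(12)$. Its commutant $su(2)'$ in $so(12)$ has index three and acts on three copies of $\Lambda^2$ as a triplet. Hence $E$ contains a triplet of $su(2)'$.

The projection of $su(2)'$ to $g_2$ then already has index at least three, so $su(2)'\subset g_2$. It therefore commutes with our $su(2)$. The rest of section III B applies unchanged, and gives the $su(2)_3$ Kondo fixed point with $N=7$.

## Appendix B: Existence of the eight fixed points

The six $su(2)$ entries of the table are Verlinde lines of the current algebras of section I. Their levels, from (1.3), are $2,3,3,4,4,4$. A channel has singular value $s_{1/2}$. A triplet has singular value $\varphi^{-2}$ at $k=3$ and $0$ at $k=4$. This gives the listed values of $g$, $N$ and $S$.

For the other two entries we use $su(4)$. A complex $\mathbf 4$, made of eight Majorana fermions, and a real $\mathbf 6$ each contribute one to the level. Both entries therefore have level two.

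Take the Verlinde line of the fundamental representation. On the module with Young diagram $\lambda$, its eigenvalue has modulus

$$
\Big|\sum_{i=1}^4e^{2\pi i(\lambda_i+4-i)/6}\Big| .
$$

This equals $\sqrt3$ on the vacuum, $1$ on the $\mathbf 4$ and $0$ on the $\mathbf 6$. So $g=\sqrt3$, and the singular values are $1/\sqrt3$ on the $\mathbf 4$ and $0$ on the $\mathbf 6$. Two $\mathbf 6$'s give $N=12$, and a $\mathbf 4$ with a $\mathbf 6$ gives $N=14$.

## References

1. J. M. Maldacena and A. W. W. Ludwig, Nucl. Phys. B 506 (1997) 565.
2. I. Affleck and A. W. W. Ludwig, Nucl. Phys. B 360 (1991) 641; Phys. Rev. Lett. 67 (1991) 161; Phys. Rev. B 48 (1993) 7297.
3. I. Affleck, A. W. W. Ludwig and B. A. Jones, cond-mat/9409100.
4. I. Affleck and J. Sagi, Nucl. Phys. B 417 (1994) 374.
5. M. van Beest, P. Boyle Smith, D. Delmastro, Z. Komargodski and D. Tong, arXiv:2306.07318.
6. A. Antinucci, C. Copetti, G. Galati and G. Rizi, arXiv:2605.13961.
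7. P. Boyle Smith and D. Tong, arXiv:1912.01602; arXiv:2006.07369.
8. G. Arias-Tamargo, P. Boyle Smith, R. Mouland and M. L. Velásquez Cotini Hutt, arXiv:2605.13952.
9. P. Wei and Y. Zheng, arXiv:2605.19363.
10. K. Ohmori, M. Watanabe, P. Wei and Y. Zheng, arXiv:2610.31737.
11. D. Friedan and A. Konechny, Phys. Rev. Lett. 93 (2004) 030402.
12. V. F. R. Jones, Invent. Math. 72 (1983) 1; F. Goodman, P. de la Harpe and V. F. R. Jones, *Coxeter Graphs and Towers of Algebras* (Springer, 1989).
13. B. C. Rayhaun, arXiv:2303.16921; S. Möller and B. C. Rayhaun, arXiv:2410.18166.
14. C.-M. Chang, Y.-H. Lin, S.-H. Shao, Y. Wang and X. Yin, arXiv:1802.04445; C.-M. Chang, J. Chen and F. Xu, arXiv:2208.02757.
15. J. Fröhlich, J. Fuchs, I. Runkel and C. Schweigert, arXiv:0909.5013; L. Bhardwaj and Y. Tachikawa, arXiv:1704.02330.
16. M. Bischoff, arXiv:1506.02606; arXiv:1608.00253.
17. R. Longo and K.-H. Rehren, Rev. Math. Phys. 7 (1995) 567; T. Creutzig, S. Kanade and R. McRae, arXiv:1906.00119.
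18. P. Goddard and A. Schwimmer, Phys. Lett. B 214 (1988) 209.
19. M. Fabrizio and G. Zaránd, Phys. Rev. B 54 (1996) 10008; C. Bachas and M. Gaberdiel, hep-th/0411067.
20. K. Hasegawa, Publ. RIMS 25 (1989) 741.
21. P. Goddard, A. Kent and D. Olive, Commun. Math. Phys. 103 (1986) 105.
22. P. Etingof, D. Nikshych and V. Ostrik, Ann. Math. 162 (2005) 581.
23. Y. Gu and X.-L. Qi, arXiv:1602.06543.
24. E. B. Dynkin, Mat. Sbornik 30 (1952) 349; M. W. Liebeck and G. M. Seitz, Mem. Amer. Math. Soc. 121 (1996), no. 580.
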